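\documentclass[twocolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\Th}{\boldsymbol{\Theta}}
\newcommand{\Si}{\boldsymbol{\Sigma}}
\newcommand{\Om}{\boldsymbol{\Omega}}
\newcommand{\De}{\boldsymbol{\Delta}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\be}{\boldsymbol{\beta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
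\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Beyond Diagonal Reconfigurable Intelligent Surfaces and Graph Rigidity: Modeling, Optimal Architectures, and Minimum Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A beyond diagonal reconfigurable intelligent surface (BD-RIS) serving one single-antenna receiver matches the fully-connected RIS exactly when its graph is connected. For multiple-input multiple-output (MIMO) and multi-user systems, a sufficient condition is known. We give a necessary and sufficient one. In a system with $D$ spatial degrees of freedom, a BD-RIS matches the fully-connected RIS on every channel if and only if its graph is generically rigid in $\R^{2D-1}$. This holds for the channel gain, the capacity, and the multi-user sum rate, at any transmit power. With $N\geq2D$ elements, the minimum number of tunable components is $D(2N-2D+1)$, even if internal nodes and fixed components are allowed. If only channels with a blocked direct link are considered, at most one component can be saved. It can be saved for odd $N<2D$, whereas rigidity remains necessary for all large $N$. Finally, in Rayleigh fading, architectures with at most $(2D-\gamma)N$ components, for any fixed $\gamma>0$, suffer a capacity loss that does not vanish as $N$ grows.
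\end{abstract}

\section{Introduction}

A reconfigurable intelligent surface (RIS) shapes a wireless channel through $N$ scattering elements terminated by a tunable lossless network. In a beyond diagonal RIS (BD-RIS), this network also links the elements to one another \cite{she}. Linking all pairs gives the fully-connected RIS, which performs best and needs $N(N+1)/2$ tunable components. A basic question is which sparser networks perform equally well.

Nerini, Shen, Li, and Clerckx \cite{tree} answered it for multiple-input single-output (MISO) systems. They described an architecture by a graph on the RIS ports and showed that it is optimal if and only if this graph is connected. Trees, with $2N-1$ components, are thus the simplest optimal architectures in their model.

For several streams, Zhou, Fang, and Mao proposed the stem-connected RIS \cite{stem}. The strongest result we know is due to Wu and Clerckx \cite{wu}. For a multi-user multiple-input multiple-output (MIMO) system with $D\leq N/2$ degrees of freedom, they proved that a graph is optimal, almost surely, if it is built from a complete graph on $2D$ vertices by repeatedly adding a vertex with $2D-1$ edges. These architectures include the stem- and band-connected RIS and have $D(2N-2D+1)$ components. The optimality of the band-connected RIS was extended to models with mutual coupling in \cite{phys}, and three planar families were shown to meet the condition of \cite{wu} in \cite{planar}. The count $D(2N-2D+1)$ has been described as minimal \cite{zhou}. However, the theorem of \cite{wu} is a sufficient condition, which neither excludes simpler circuits nor identifies all the optimal ones. This paper settles both points, through four contributions.

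\textit{First}, we prove that optimality in the channel model of \cite{wu} is equivalent to generic rigidity (Theorem~\ref{th:main}). A graph is rigid on the line exactly when it is connected, so the criterion of \cite{tree} is the case $D=1$. The result covers all numbers of antennas and elements, as well as circuits in which some ports are not connected to ground.

\textit{Second}, we prove that no lossless reciprocal network improves on the component count of \cite{wu}, whatever its internal structure (Proposition~\ref{pr:min}).

\textit{Third}, we study a blocked direct link, as assumed in \cite{tree}, where the common phase of the scattered signals is free (Theorem~\ref{th:blocked}). This freedom saves at most one component. We determine all optimal architectures for $N\leq2D$ and, in the circuit model of \cite{tree}, for all sufficiently large $N$.

\textit{Fourth}, we show that the converse concerns typical channels. For $N$ at least the total number of antennas, rigidity decides capacity optimality on almost every individual channel (Theorem~\ref{th:ae}). Moreover, a vanishing capacity loss in Rayleigh fading already requires $(2D-o(1))N$ components (Theorem~\ref{th:gap}).

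We build on several known ideas. The reduction to linear equations in the susceptances comes from \cite{tree,wu}. The frames used below are related to the Takagi factorization approach of \cite{san}. The link between weighted Laplacians and rigidity matrices is classical, and has been applied to admittance estimation in power grids in \cite{rin}.

\textit{Organization}: Section~\ref{s:model} sets up the model, and Section~\ref{s:design} characterizes the optimal architectures. Section~\ref{s:blocked} treats the blocked direct link, Section~\ref{s:perf} analyzes non-rigid architectures, and Section~\ref{s:concl} closes the paper. The longer proofs are in the Appendix.

\textit{Notation}: We write $j=\sqrt{-1}$, and $\ov{\m A}$, $\m A^T$, $\m A^H$, $\adj\m A$ for the conjugate, transpose, conjugate transpose, and adjugate of $\m A$. Its spectral norm, Frobenius norm, and $i$th largest singular value are $\|\m A\|$, $\|\m A\|_F$, and $\sigma_i(\m A)$. The standard basis vectors are $\m e_n$. We use the following facts on semialgebraic sets \cite{bcr}. Closures and semialgebraic bijections preserve dimension, and semialgebraic maps do not increase it. The dimension of a set is at most that of its image plus that of the largest fiber. A subset of positive codimension has measure zero.

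\section{BD-RIS Modeling Utilizing Rigidity Theory}\label{s:model}

A transmitter with $N_T$ antennas serves $N_R$ receive antennas, belonging to one or more users, with the help of an $N$-element RIS. As in \cite{wu}, the channel is
\begin{equation}
\m H=\m H_{RT}+\m H_{RI}\Th\m H_{IT},
\end{equation}
where $\m H_{RT}\in\CC^{N_R\times N_T}$ is the direct link, $\m H_{RI}\in\CC^{N_R\times N}$, and $\m H_{IT}\in\CC^{N\times N_T}$. The scattering matrix $\Th$ lies in the set $\cS$ of symmetric unitary $N\times N$ matrices. We set $D=\min\{N_T,N_R,N\}$.

\subsection{Circuit Graphs}

A \textit{circuit graph} is a simple graph $\Gamma$ on $\{0,1,\ldots,N\}$, where $0$ is the ground, the other vertices are the ports, and each edge is a tunable susceptance. With $\m e_0=\m0$, its susceptance matrices form the linear space $\cB_\Gamma$ of all
\begin{equation}
\m B=\sum_{nm\in\Gamma}b_{nm}(\m e_n-\m e_m)(\m e_n-\m e_m)^T,\quad b_{nm}\in\R.
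\end{equation}
Normalizing the reference impedance to one, we have
\begin{equation}\label{eq:cayley}
\Th(\m B)=(\m I+j\m B)^{-1}(\m I-j\m B).
\end{equation}
We call $\Gamma$ \textit{grounded} if every port is adjacent to $0$. Grounded circuits are those of \cite{tree,wu}, where they are described by the \textit{port graph} $\cG=\Gamma-0$.

Let $\cS_\Gamma$ be the closure of $\{\Th(\m B):\m B\in\cB_\Gamma\}$. For the complete graph, $\cS_\Gamma=\cS$. Given a continuous performance metric $f(\m H)$, we call $\Gamma$ \textit{MIMO optimal} if
\begin{equation}\label{eq:opt}
\max_{\Th\in\cS_\Gamma}f(\m H)=\max_{\Th\in\cS}f(\m H)
\end{equation}
for every channel $(\m H_{RT},\m H_{RI},\m H_{IT})$. The left side is the supremum over finite susceptances.\footnote{A supremum is needed already for trees. If ports $1$ and $3$ are not adjacent, then $\Th(\m B)\m e_1=e^{j\phi}\m e_3$ would give $1=j[\m B]_{1,1}$.}

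\subsection{Performance Metrics}

A converse requires a metric that makes use of $D$ streams. For a $D\times D$ matrix $\m M$, let $\langle\m M\rangle$ be $\m M$ padded with zeros to size $N_R\times N_T$. We call $f$ \textit{multi-stream} if there is a positive diagonal matrix $\Si$ with the following property: over $\|\m W\|\leq1$, the function $f(\langle\Si\m W\Si\rangle)$ is maximized at $\m W=\m I$, and all its maximizers are diagonal and unitary.

\begin{lemma}\label{le:metric}
For every power $P_T>0$, the following metrics are multi-stream: the channel gain $\|\m H\|_F^2$; the capacity
\begin{equation}\label{eq:cap}
\max_{\m R\succeq\m0,\ \tr\m R\leq P_T}\log\det(\m I+\m H\m R\m H^H);
\end{equation}
and the downlink sum rate, maximized over all linear precoders of total power at most $P_T$, for any partition of the receive antennas among users.
\end{lemma}
\begin{proof}See Appendix~A.\end{proof}

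\subsection{Rigidity Theoretical Modeling}

Let $1\leq k\leq N$ and $\m X\in\R^{N\times k}$. Place port $n$ at the $n$th row $\m x_n$ of $\m X$, place the ground at $\m x_0=\m0$, and regard the edges as bars. The $n$th row of $\m B\m X$ is $\sum_mb_{nm}(\m x_n-\m x_m)$, the load balanced at joint $n$ by the stresses $b_{nm}$. Thus $\m B\mapsto\m B\m X$ is the transposed rigidity matrix of this framework, with the redundant equations at the ground removed.

If $\rank\m X=k$, then $\cB_\Gamma\m X$ is contained in the space $\{\m Y:\m X^T\m Y=\m Y^T\m X\}$, with equality for the complete graph. This space has dimension
\begin{equation}
C_k=kN-k(k-1)/2.
\end{equation}
We define the \textit{deficiency}
\begin{equation}
\delta_k(\Gamma)=C_k-\max_{\m X}\dim\cB_\Gamma\m X\geq0,
\end{equation}
where the maximum is attained outside a proper algebraic set. The graph $\Gamma$ is (generically) \textit{rigid in $\R^k$} if $\delta_k(\Gamma)=0$. Equivalently, a generic framework admits no continuous deformation other than rigid motions \cite{ar}. For $k=N$, only the complete graph is rigid. By the coning theorem \cite{whi}, for $k\geq2$ a grounded $\Gamma$ is rigid in $\R^k$ if and only if its port graph is rigid in $\R^{k-1}$.

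\section{BD-RIS Architecture Design Utilizing Rigidity Theory}\label{s:design}

\subsection{Frames Fixed by a Scattering Matrix}

A \textit{frame} is a matrix $\m Q\in\CC^{N\times k}$ with $\m Q^H\m Q=\m I$. Frames form a compact connected real-analytic manifold $\cQ_k$ of dimension $2kN-k^2$. We say that $\Th$ \textit{fixes} $\m Q$ if $\Th\m Q=\ov{\m Q}$. For $\cT\subseteq\cS$, let $\cQ_k(\cT)$ be the set of frames fixed by some member of $\cT$. By \eqref{eq:cayley},
\begin{equation}\label{eq:lin}
\Th(\m B)\m Q=\ov{\m Q}\iff\m B\,\Re\m Q=\Im\m Q.
\end{equation}
Three lemmas connect frames to scattering matrices, to graphs, and to channels.

\begin{lemma}\label{le:frame}
Let $\Th\in\cS$, and let $\cA\subseteq\CC^N$ be a complex subspace of dimension $r$.
\begin{itemize}
\item[(a)] If $\min\{2r,N\}\leq k\leq N$, then $\Th$ fixes a frame $\m Q\in\cQ_k$ such that every $\Th'\in\cS$ fixing $\m Q$ agrees with $\Th$ on $\cA$.
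\item[(b)] Some frame in $\cQ_r$ is fixed by every $\Th'\in\cS$ that agrees with $\Th$ on $\cA$.
\item[(c)] If $\cT'$ is the closure of $\cT\subseteq\cS$, then $\cQ_k(\cT')$ is the closure of $\cQ_k(\cT)$.
\end{itemize}
\end{lemma}
\begin{proof}See Appendix~B.\end{proof}

\begin{lemma}\label{le:dim}
The set $\cQ_k(\cS_\Gamma)$ is compact, semialgebraic, and of codimension at least $\delta_k(\Gamma)$ in $\cQ_k$. If $\delta_k(\Gamma)=0$, it equals $\cQ_k$, and \eqref{eq:lin} has a solution $\m B\in\cB_\Gamma$ for almost every frame.
\end{lemma}
\begin{proof}See Appendix~C.\end{proof}

\begin{lemma}\label{le:wit}
Let $f$ be multi-stream, $k=\min\{2D,N\}$, and $\m Q\in\cQ_k$. There is a channel for which every maximizer $\Th\in\cS$ of $f$ fixes $\m Q$. There is also a channel with $\m H_{RT}=\m0$ for which every maximizer fixes $e^{j\phi}\m Q$ for some $\phi$.
\end{lemma}
\begin{proof}See Appendix~D.\end{proof}

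We also use a symmetry. For a unitary $\m T$ and a channel $h=(\m H_{RT},\m H_{RI},\m H_{IT})$, let
\begin{equation}\label{eq:act}
\m T\cdot h=(\m H_{RT},\m H_{RI}\m T^T,\m T\m H_{IT}).
\end{equation}
A matrix $\Th$ produces at $\m T\cdot h$ the same $\m H$ as $\m T^T\Th\m T$ does at $h$, and it fixes $\m T\m Q$ exactly when $\m T^T\Th\m T$ fixes $\m Q$. If $\m T$ is Haar distributed, $\m T\m Q$ is uniform on $\cQ_k$. The action \eqref{eq:act} preserves Lebesgue measure, so Fubini's theorem gives the following \textit{averaging principle}. A Borel set of channels is null if, for every $h$, it contains $\m T\cdot h$ only for a Haar null set of $\m T$.

\subsection{Optimal Architectures}

\begin{theorem}\label{th:main}
Let $k=\min\{2D,N\}$.
\begin{itemize}
\item[(a)] If $\Gamma$ is rigid in $\R^k$, it is MIMO optimal for every continuous metric. For almost every channel, the optimum is attained with finite susceptances.
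\item[(b)] If $\Gamma$ is MIMO optimal for some multi-stream metric, it is rigid in $\R^k$.
\end{itemize}
In particular, for each metric of Lemma~\ref{le:metric}, a grounded BD-RIS is MIMO optimal if and only if its port graph is rigid in $\R^{2D-1}$.
\end{theorem}
\begin{proof}
(a) The matrix $\m H$ is determined by the restriction of $\Th$ to the column space of $\m H_{IT}$. Since $\Th=\Th^T$, it is also determined by the restriction to the column space of $\m H_{RI}^T$. One of these spaces has dimension at most $D$. Applying Lemma~\ref{le:frame}(a) to a maximizer, we obtain for each channel $h$ a frame $\m Q\in\cQ_k$ such that every matrix in $\cS$ fixing $\m Q$ is a maximizer. By Lemma~\ref{le:dim}, $\cS_\Gamma$ contains such a matrix.

Likewise, every matrix fixing $\m T\m Q$ is a maximizer at $\m T\cdot h$. For almost every $\m T$, Lemma~\ref{le:dim} provides one with finite susceptances. The channels whose optimum is attained in this way form a countable union of closed sets, and the averaging principle shows that its complement is null.

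(b) If $\delta_k(\Gamma)>0$, Lemma~\ref{le:dim} gives a frame outside $\cQ_k(\cS_\Gamma)$. For the first channel of Lemma~\ref{le:wit}, the compact set $\cS_\Gamma$ contains no maximizer, so \eqref{eq:opt} fails.

The last statement follows by coning. When $N\leq2D$, both rigidity conditions say that the graph is complete.
\end{proof}

The minimum complexity can be found in a much larger class. An \textit{$L$-parameter network} is a semialgebraic map from a subset of $\R^L$ to $\cS$. This includes every lossless reciprocal circuit with $L$ tunable susceptances and any number of internal nodes, fixed reactances, transformers, and transmission lines, since its scattering matrix is rational in the susceptances. Optimality is defined by \eqref{eq:opt}, with the closure $\cT$ of the image in place of $\cS_\Gamma$.

\begin{proposition}\label{pr:min}
For a multi-stream metric, the least $L$ for which an $L$-parameter network is MIMO optimal is
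\begin{equation}
C_k=\begin{cases}D(2N-2D+1)&N\geq2D,\\ N(N+1)/2&N\leq2D,\end{cases}
\end{equation}
where $k=\min\{2D,N\}$. Optimality on all channels with $\m H_{RT}=\m0$ requires $L\geq C_k-1$.
\end{proposition}
\begin{proof}
Every rigid graph has a rigid spanning subgraph with $C_k$ edges, which is optimal by Theorem~\ref{th:main}. Conversely, the frames fixed by one $\Th$ are the orthonormal $k$-tuples in a real $N$-dimensional space (Appendix~B). Hence
\[
\dim\cQ_k(\cT)\leq L+kN-\tfrac{k(k+1)}2=\dim\cQ_k+L-C_k.
\]
By Lemma~\ref{le:wit}, optimality forces $\cQ_k(\cT)=\cQ_k$, so $L\geq C_k$. With $\m H_{RT}=\m0$ it forces $\bigcup_\phi e^{j\phi}\cQ_k(\cT)=\cQ_k$, and this union adds at most one dimension.
\end{proof}

\subsection{Examples of Optimal Architectures}

\subsubsection{One stream}
By the theorem of Pollaczek-Geiringer and Laman \cite{lam}, a graph with $N+1$ vertices and $2N-1$ edges is rigid in $\R^2$ if and only if every set of $n\geq2$ vertices spans at most $2n-3$ edges. These graphs are therefore exactly the least complex optimal circuit graphs for $D=1$. The grounded ones are the tree-connected RISs. There are many others. For instance, joining $n,m\in\{0,\ldots,N\}$ whenever $1\leq|n-m|\leq2$ gives an optimal circuit with only two components to ground.

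\subsubsection{Two streams}
Every maximal planar graph is rigid in $\R^3$ \cite{glu}. Thus all maximal-planar-connected RISs are optimal for $D=2$, extending the three families of \cite{planar}. The octahedron is an example with no vertex of degree three, so the condition of \cite{wu} is not necessary.

Having enough components is not sufficient either. Glue two copies of $K_5$ along an edge and delete that edge. The resulting port graph has $N=8$ and $3N-6$ edges, like the optimal band-connected RIS. It is not optimal, because one half can rotate about the line through the two shared vertices.

\section{Architectures for a Blocked Direct Link}\label{s:blocked}

We call $\Gamma$ \textit{blocked optimal} if \eqref{eq:opt} holds for every channel with $\m H_{RT}=\m0$. The metrics of Lemma~\ref{le:metric} satisfy $f(e^{j\phi}\m H)=f(\m H)$, so on such channels $\Th$ matters only up to a phase. The next theorem shows when this phase can replace a component.

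\begin{theorem}\label{th:blocked}
Let $f$ be multi-stream and phase invariant, and let $k=\min\{2D,N\}$.
\begin{itemize}
\item[(a)] $\Gamma$ is blocked optimal if and only if every circle $\{e^{j\phi}\m Q:\phi\in\R\}$ in $\cQ_k$ meets $\cQ_k(\cS_\Gamma)$. This holds if $\delta_k(\Gamma)=0$ and fails if $\delta_k(\Gamma)\geq2$.
\item[(b)] For $N\leq2D$, $\Gamma$ is blocked optimal if and only if it is complete, or $N$ is odd and exactly one edge is missing.
\item[(c)] For every $D$ there is an $N_0(D)$ such that, for $N\geq N_0(D)$, a grounded BD-RIS is blocked optimal if and only if its port graph is rigid in $\R^{2D-1}$. One can take $N_0(1)=2$.
\end{itemize}
\end{theorem}
\begin{proof}
The condition in (a) is necessary by Lemma~\ref{le:wit}. For sufficiency, take the frame $\m Q$ from the proof of Theorem~\ref{th:main}(a). If $\Th\in\cS_\Gamma$ fixes $e^{j\phi}\m Q$, then $e^{2j\phi}\Th$ fixes $\m Q$ and is a maximizer, and hence so is $\Th$. The rest of (a) follows from Lemma~\ref{le:dim}, since the phase adds at most one dimension. Parts (b) and (c) are proved in Appendices~E and~F.
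\end{proof}

For example, a three-element tridiagonal RIS has five components, yet it matches the six-component fully-connected RIS in every MIMO system with a blocked direct link. Thus Theorem~\ref{th:main}(b) is false in general if only such channels are tested, and the bound $C_k-1$ in Proposition~\ref{pr:min} can be attained.

\section{Performance of Non-Rigid Architectures}\label{s:perf}

\subsection{Individual Channel Realizations}

On a given channel, water-filling may activate fewer than $D$ streams. The number of active streams then determines which architectures lose nothing.

\begin{theorem}\label{th:ae}
Let $f$ be the capacity \eqref{eq:cap} and $N\geq N_T+N_R$. For almost every $(\m H_{RT},\m H_{RI},\m H_{IT})$, all optimal pairs $(\Th,\m R)$ of the fully-connected RIS have the same number of streams $r=\rank\m R$, and \eqref{eq:opt} holds on this channel if and only if $\Gamma$ is rigid in $\R^{2r}$.
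\end{theorem}
\begin{proof}See Appendix~G.\end{proof}

The conclusion holds with probability one whenever the three links have a joint density, as in independent Rayleigh or Rician fading.

\subsection{Large Surfaces}

One could hope to save many components by accepting a loss that vanishes with $N$. The next theorem shows that only $o(N)$ can be saved in this way.

\begin{theorem}\label{th:gap}
Fix $N_T$, $N_R$, $1\leq r\leq\min\{N_T,N_R\}$, and $\gamma>0$. Let $\m H_{RT}=\m0$, and let the entries of $\m H_{RI}$ and $\m H_{IT}$ be independent $\mathcal{CN}(0,1)$.
\begin{itemize}
\item[(a)] For circuit graphs rigid in $\R^{2r}$, $\max_{\cS_\Gamma}\sigma_r(\m H)/N\to1$ in probability as $N\to\infty$.
\item[(b)] There is a $c>0$ such that, for all large $N$ and every $\Gamma$ with at most $(2r-\gamma)N$ edges,
\[
\Pr\Big\{\max_{\Th\in\cS_\Gamma}\sigma_r(\m H)>(1-c)N\Big\}\leq e^{-cN}.
\]
\end{itemize}
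\end{theorem}
\begin{proof}See Appendix~H.\end{proof}

Take $r=D$, and note that $\|\m H\|\leq(1+o(1))N$ in probability. A rigid architecture then has capacity $D\log(P_TN^2/D)+o(1)$. An architecture with at most $(2D-\gamma)N$ components falls short of it by at least $-2\log(1-c)-o(1)$. The constant $c$ given by the proof is very small.

\section{Conclusion}\label{s:concl}

The MIMO optimal BD-RIS architectures are exactly the generically rigid graphs. This extends the connectivity criterion of \cite{tree} to any number of streams, enlarges the class found in \cite{wu}, and proves that its component count is the minimum among lossless reciprocal networks.

One case is not settled here. If optimality is required only for a blocked direct link, Theorem~\ref{th:blocked} does not decide the graphs of deficiency exactly one when $2D<N<N_0(D)$, or when $N>2D$ and the circuit is not grounded. In these cases the minimum complexity is determined only up to one component.

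\section*{Appendix}

\subsection{Proof of Lemma~\ref{le:metric}}

Take $\Si=\diag(s_1,\ldots,s_D)$ with $s_1>\cdots>s_D>0$ so close together that water-filling on the gains $s_i^4$ activates all $D$ streams. Let $\|\m W\|\leq1$. The rows and columns of $\m W$ have norm at most one, so
\[
\|\Si\m W\Si\|_F^2\leq\sum_{i,l}\frac{s_i^4+s_l^4}2\,|[\m W]_{i,l}|^2\leq\sum_is_i^4.
\]
Equality holds throughout exactly when $\m W$ is diagonal and unitary (compare \cite{zhou}). This settles the channel gain.

For the capacity, assume $\m W\neq\m0$ and write $\sigma_i=\sigma_i(\Si\m W\Si)$. Horn's product inequality \cite[Sec.~3.3]{hj} gives $\prod_{i\leq l}\sigma_i\leq\prod_{i\leq l}s_i^2$ for all $l$. Let $p_1\geq\cdots\geq p_r>0$ be the nonzero water-filling powers for $\Si\m W\Si$. Put $a_i=\log(p_i\sigma_i^2)$, $b_i=\log(p_is_i^4)$, and $g(t)=\log(1+e^t)$. Then
\[
\sum_{i\leq r}\big(g(b_i)-g(a_i)\big)\geq\sum_{i\leq r}g'(a_i)(b_i-a_i)\geq0.
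\]
The first step is convexity. The second is summation by parts, as $g'(a_i)$ is positive and nonincreasing in $i$ and the partial sums of $b_i-a_i$ are nonnegative. Now $\sum g(a_i)$ is the capacity of $\Si\m W\Si$, and $\sum g(b_i)$ is at most that of $\Si^2$. If the two capacities agree, then $(p_i)$ is the unique optimal allocation for $\Si^2$, so $r=D$, and strict convexity gives $a_i=b_i$. Thus $\sigma_i=s_i^2$ for all $i$, and the channel gain case applies.

The sum rate is at most \eqref{eq:cap}, with equality at the interference-free channel $\langle\Si^2\rangle$. It is therefore multi-stream too.

\subsection{Proof of Lemma~\ref{le:frame}}

Since $\Th\ov{\Th}=\m I$, the map $\m z\mapsto\ov{\Th\m z}$ is an antiunitary involution. Its fixed set $\cF$ is a real subspace with $\CC^N=\cF\oplus j\cF$. Hence $\cF$ has real dimension $N$, and inner products in $\cF$ are real. The frames fixed by $\Th$ are the orthonormal $k$-tuples in $\cF$.

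Let $\m z(\m a)=\m a+\ov{\Th\m a}\in\cF$. As $2\m a=\m z(\m a)-j\m z(j\m a)$, the complex span of the real space $\m z(\cA)$ contains $\cA$. Therefore
\[
r\leq\dim_\R\m z(\cA)\leq\min\{2r,N\}.
\]
For (a), take an orthonormal basis of a $k$-dimensional real space between $\m z(\cA)$ and $\cF$. For (b), take $r$ orthonormal vectors in $\m z(\cA)$, a space that depends only on the restriction of $\Th$ to $\cA$.

For (c), $\cQ_k(\cT')$ is closed by compactness. Let $\Th_i\in\cT$ converge to a matrix fixing $\m Q$. Then $\m Q_i=(\m Q+\ov{\Th_i\m Q})/2$ tends to $\m Q$ and satisfies $\Th_i\m Q_i=\ov{\m Q_i}$, so $\m Q_i^H\m Q_i$ is real. For large $i$, the frames $\m Q_i(\m Q_i^H\m Q_i)^{-1/2}$ lie in $\cQ_k(\cT)$, and they tend to $\m Q$.

\subsection{Proof of Lemma~\ref{le:dim}}

Let $\cQ^\circ$ be the semialgebraic set of frames for which \eqref{eq:lin} is solvable in $\cB_\Gamma$. Its closure is $\cQ_k(\cS_\Gamma)$ by Lemma~\ref{le:frame}(c). Projecting onto $\m X$ shows that
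\[
\cM=\{\m X+j\m B\m X:\m X\in\R^{N\times k},\ \m B\in\cB_\Gamma\}
\]
has dimension at most $kN+C_k-\delta_k(\Gamma)$. For $\m Q\in\cQ^\circ$ and real upper triangular $\m R$ with positive diagonal, the products $\m Q\m R$ lie in $\cM$. They are distinct, by uniqueness of the QR factorization. Hence
\[
\dim\cQ^\circ\leq\dim\cM-\tfrac{k(k+1)}2\leq\dim\cQ_k-\delta_k(\Gamma).
\]

Now let $\delta_k(\Gamma)=0$. The matrices $\m X$ of rank $k$ with $\dim\cB_\Gamma\m X=C_k$ are those at which a certain nonzero polynomial $p$ does not vanish. This set is invariant under right multiplication by invertible real matrices, so it contains a real frame. Thus the analytic function $p(\Re\m Q)$ is not identically zero on $\cQ_k$, and is nonzero almost everywhere. For such a frame $\m Q=\m X+j\m Y$, the identity $\m Q^H\m Q=\m I$ gives $\m X^T\m Y=\m Y^T\m X$, so $\m Y\in\cB_\Gamma\m X$. Hence $\cQ^\circ$ has full measure and is dense.

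\subsection{Proof of Lemma~\ref{le:wit}}

Choose $\m A\in\CC^{k\times D}$ with orthonormal columns such that $[\m A,\ov{\m A}]$ has rank $k$ and $\m A^T\m A$ has no zero entry. By analyticity on the connected manifold of such matrices, it suffices to meet each requirement separately. The rank requirement is met by the columns $(\m e_i+j\m e_{D+i})/\sqrt2$ for $i\leq k-D$ and $\m e_i$ for $k-D<i\leq D$. A real $\m A$ gives nonzero diagonal entries, and a pair of columns $(\m e_1\pm j\m e_2)/\sqrt2$ gives a nonzero off-diagonal entry.

Let $\m U=\m Q\m A$ and $\m V=\ov{\m Q}\m A$. For $0\leq\tau<1$, take
\begin{gather*}
\m H_{RT}=\tau\langle\Si^2\rangle,\qquad\m H_{IT}=[\m U\Si,\m0],\\
\m H_{RI}=(1-\tau)[\m V\Si,\m0]^H.
\end{gather*}
Then $\m H=\langle\Si(\tau\m I+(1-\tau)\m W)\Si\rangle$, where $\m W=\m V^H\Th\m U$ has norm at most one. Completing $\m Q$ to a unitary $\m Q_0$ and taking $\Th=\ov{\m Q_0}\m Q_0^H$ gives $\m W=\m I$. As $f$ is multi-stream, $\tau\m I+(1-\tau)\m W$ is diagonal and unitary at every maximizer.

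If $\tau>0$, strict convexity of the Euclidean norm forces $\m W=\m I$, so $\Th\m U=\m V$. Conjugating gives $\Th\ov{\m V}=\ov{\m U}$. Together these read $(\Th\m Q-\ov{\m Q})[\m A,\ov{\m A}]=\m0$, so $\Th$ fixes $\m Q$.

If $\tau=0$, then $\Th\m U=\m V\m W$ with $\m W$ diagonal and unitary. The matrix $\m U^T\Th\m U=\m A^T\m A\m W$ is symmetric and $\m A^T\m A$ has no zero entry, so $\m W=e^{-2j\phi}\m I$ for some $\phi$. As before, $e^{2j\phi}\Th$ fixes $\m Q$, that is, $\Th$ fixes $e^{j\phi}\m Q$.

\subsection{Proof of Theorem~\ref{th:blocked}(b)}

Here $k=N$ and the deficiency is the number of missing edges, so by part (a) we may assume that one edge is missing. Then $\cB_\Gamma$ consists of the symmetric matrices with $\al^T\m B\be=0$. For a missing edge $nm$ between ports, $\al=\m e_n$ and $\be=\m e_m$. For a missing edge $n0$, $\al=\m e_n$ and $\be=(1,\ldots,1)^T/\sqrt N$.

Up to a real orthogonal factor on the right, which does not affect \eqref{eq:lin}, every unitary matrix is $\m Q=\m O\diag(e^{j\theta_i})$ with $\m O$ real orthogonal. Away from the poles, the unique solution of \eqref{eq:lin} for $e^{j\phi}\m Q$ is $\m O\diag(\tan(\theta_i+\phi))\m O^T$. It lies in $\cB_\Gamma$ exactly when
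\[
u(\phi)=\sum_ic_i\tan(\theta_i+\phi)=0,\quad c_i=[\m O^T\al]_i[\m O^T\be]_i.
\]

Let $N$ be odd. For a dense set of frames, all $c_i$ are nonzero and $u$ has $N$ distinct poles on the circle $\R/\pi\mathbb Z$. An odd number of signs cannot alternate around a circle, so the poles at the two ends of some arc have coefficients of equal sign. On this arc $u$ takes all real values, including zero. Hence the compact set $\bigcup_\phi e^{j\phi}\cQ_N(\cS_\Gamma)$ is dense and equals $\cQ_N$, so $\Gamma$ is blocked optimal.

Let $N$ be even, so that $\kappa=\al^T\be\in[0,1)$. For $i=0,\ldots,N-1$, choose $\theta_i=i\pi/N$ and $c_i=(\kappa+(-1)^i)/N$. The vectors $(\sqrt{|c_i|})_i$ and $((-1)^i\sqrt{|c_i|})_i$ have unit norm and inner product $\kappa$, so some $\m O$ produces these $c_i$. With $\psi=N(\phi+\pi/2)$, the multiple-angle formulas for the sine and cotangent give
\[
\prod_i\cos(\theta_i+\phi)=\frac{\sin\psi}{2^{N-1}},\quad u(\phi)=-\frac{1+\kappa\cos\psi}{\sin\psi}.
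\]
The polynomial $\al^T(\Im\m Q)\adj(\Re\m Q)\be$ vanishes on $\cQ_N(\cS_\Gamma)$, by \eqref{eq:lin} and continuity. At $e^{j\phi}\m Q$ it equals $\pm2^{1-N}(1+\kappa\cos\psi)$, which is never zero. This circle misses $\cQ_N(\cS_\Gamma)$, so $\Gamma$ is not blocked optimal.

\subsection{Proof of Theorem~\ref{th:blocked}(c)}

For a non-rigid grounded $\Gamma$, we must find a circle that misses $\cQ_k(\cS_\Gamma)$, where $k=2D$.

If $D=1$, the port graph is disconnected, and every $\Th\in\cS_\Gamma$ is block diagonal, as in \cite{tree}. In a frame fixed by $\Th$, the submatrix $\m Q_1$ of rows in one connected component has $\m Q_1^H\m Q_1$ real. Take the frame whose only nonzero rows are $(1,\pm j)/\sqrt2$, placed in different components. Its whole circle violates this condition.

From now on $k\geq4$, and by part (a) we may assume $\delta_k(\Gamma)=1$. Write $\cB=\cB_\Gamma$. Call a pair $(\m X,\m Y)$ of real $N\times k$ matrices \textit{obstructed} if
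\[
\dim(\cB\m X+\R\m Y)=C_k.
\]
This is the largest possible value, so the condition is open. It implies $\m Y\notin\cB\m X$, so a frame with $(\Re\m Q,\Im\m Q)$ obstructed lies outside $\cQ_k(\cS_\Gamma)$. Since $\Gamma$ is grounded, $\cB$ contains the diagonal matrices, and $\De\cB\De=\cB$ for invertible diagonal $\De$. The condition is thus invariant under
\begin{equation}\label{eq:inv}
(\m X,\m Y)\mapsto(\De\m X\m F,\ \eps\De^{-1}\m Y\m F)
\end{equation}
for real invertible $\m F$ and $\eps\neq0$. It is also invariant under adding to any row of $\m Y$ a multiple of the same row of $\m X$.

A \textit{motion} is a curve $\m x(\phi)=\m x\cos\phi+\m y\sin\phi$ of row vectors in $\R^k$. Its \textit{moment} is the skew-symmetric matrix $\m x(\phi)^T\m x'(\phi)-\m x'(\phi)^T\m x(\phi)$, which does not depend on $\phi$. Assigning a motion to each port gives a matrix $\m X(\phi)$ with
\[
\m X(\phi)+j\m X'(\phi)=e^{-j\phi}\big(\m X(0)+j\m X'(0)\big).
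\]
If the moments sum to zero, this matrix has a real Gram matrix. If moreover $\rank\m X(0)=k$, it equals $e^{-j\phi}\m Q\m F$ for a frame $\m Q$ and a real invertible $\m F$. It therefore suffices to find such motions with $(\m X(\phi),\m X'(\phi))$ obstructed for all $\phi$. We shall let most ports rotate together, and cancel their moment with a few ports that, in the rotating coordinates, stay near a single point.

\textit{Step 1: Motions that cancel any moment.}
Let $\m J$ be the $k\times k$ block diagonal matrix with blocks $\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. Choose a real $\m M$ near $\m J$ such that $\m e_1,\m M\m e_1,\ldots,\m M^{k-1}\m e_1$ are linearly independent, and set
\[
\m G=\m I\cos\phi+\m M\sin\phi,\quad\Om=\m G'\m G^{-1},\quad\m c=\m G^{-1}\m e_1.
\]
For $\m M$ close enough to $\m J$, we have $\det\m G>0$, $\Omega_{12}>1/2$, and $\Omega_{21}<0$ for all $\phi$. If a row $\m z$ satisfies $\m z\m c\equiv0$, expanding at $\phi=0$ gives $\m z\m M^i\m e_1=0$ for all $i$, so $\m z=\m0$. Hence the vectors $\m c(\phi)$ span $\R^k$, and the entries of $(\det\m G)\m c$ are a basis of the forms of degree $k-1$ in $(\cos\phi,\sin\phi)$.

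Call a motion \textit{positive} if $\m x(\phi)\m c(\phi)>0$ for all $\phi$. We claim that the convex cone generated by the moments of positive motions contains every skew-symmetric matrix. Otherwise it lies in a half-space, so some skew-symmetric $\m S\neq\m0$ satisfies $\m x(\phi)\m S\m x'(\phi)^T\geq0$ for all positive motions. Adding small multiples of the positive motion $\m e_1^T\m G$ extends this inequality to all motions with $\m x\m c\geq0$.

Fix $\phi_0$. Take a row $\m u$ with $\m u\m e_1=0$, and a row $\m z$ with $\sin(\phi-\phi_0)\m z\m c(\phi)\geq0$ for all $\phi$. For every real $\tau$, the inequality applies to the motion $\sin(\phi-\phi_0)\m z+\tau\m u\m G(\phi)$. Evaluating it at $\phi_0$ and letting $\tau\to0$ from both sides gives
\[
\m u\m G(\phi_0)\m S\m z^T=0.
\]
The rows $\m u\m G(\phi_0)$ fill the hyperplane orthogonal to $\m c(\phi_0)$. The admissible rows $\m z$ span the same hyperplane. Indeed, $(\det\m G)\m z\m c$ can be $\sin(\phi-\phi_0)$ times any nonnegative form of the even degree $k-2$, and these span all forms of that degree. So $\m S$ vanishes as a bilinear form on this hyperplane, and $\m S=\m c(\phi_0)\m d^T-\m d\m c(\phi_0)^T$ for some $\m d$. Thus $\m S$ has rank two and its column space contains $\m c(\phi_0)$ for every $\phi_0$. This contradicts $k\geq4$ and proves the claim.

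Consequently, there are positive motions $\m m_1,\ldots,\m m_t$, with moments $\m W_1,\ldots,\m W_t$, such that $\lambda\mapsto\sum_l\lambda_l\m W_l$ maps $(0,\infty)^t$ onto the skew-symmetric matrices. For $i=1,2$, let $\widehat{\m W}_i$ be the moment of $\m e_i^T\m G$, and fix $\lambda^{(i)}\in(0,\infty)^t$ with
\begin{equation}\label{eq:bal}
\sum_l\lambda^{(i)}_l\m W_l=-\widehat{\m W}_i.
\end{equation}
For a motion with moment $\m W$, split off the first coordinates by writing $\m x\m G^{-1}=(v,\boldsymbol\xi)$ and $\m x'\m G^{-1}=(w,\boldsymbol\eta)$. The row
\begin{equation}\label{eq:force}
\m f(\m W)=\m c^T\m W\m G^{-1}=(0,\ v\boldsymbol\eta-w\boldsymbol\xi)
\end{equation}
depends on $\phi$ and is linear in $\m W$. In particular,
\[
\m f(\widehat{\m W}_1)\m e_2=\Omega_{12},\qquad\m f(\widehat{\m W}_2)=-\Omega_{21}\m e_2^T.
\]
Let $K=\max_\phi\sum_l\lambda_l^{(1)}\|\m f(\m W_l)\|$, so that $K>1/2$ by \eqref{eq:bal}. By the pigeonhole principle, there is a $t'>t$ such that every family of $t'$ points in $\R^k$ with diameter $d$ has $t$ members with diameter at most $d/(8K)$. All these choices depend only on $k$.

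\textit{Step 2: Placing $t'$ ports at one point.}
Choose a spanning subgraph $\Gamma'$ of $\Gamma$ with $C_k-1$ edges and deficiency one. At least $N/2$ ports have degree at most $4k$ in $\Gamma'$. We call them \textit{low-degree} ports.

For generic $\m X$, choose $\m Z\in\R^{N\times k}$ orthogonal to $\cB\m X$ but not to all $\m B\m X$ with $\m B$ symmetric. Then $\m P=\m X\m Z^T+\m Z\m X^T$ is nonzero, has zero diagonal, and vanishes as a bilinear form on $\ker\m X^T$. Any $k$ vectors $\m e_n$ span $\R^N$ together with $\ker\m X^T$, so $\m P$ has fewer than $k$ zero rows. For $N\geq2k$, we thus find a low-degree port $b$ and a port $a$ with $[\m P]_{a,b}\neq0$. Then $\Gamma'+ab$ is rigid. Let $p(\m X)$ be a nonzero $C_k\times C_k$ minor of its rigidity matrix. This polynomial has degree at most $4k+1$ in the row of each low-degree port.

Start with $\cJ=\{b\}$. Suppose that $\cJ$ consists of fewer than $t'$ low-degree ports, and that $p$ remains nonzero when all rows in $\cJ$ are set to one variable $\m x$. Its degree in $\m x$ is then at most $q=t'(4k+1)$. No nonzero polynomial of degree at most $q$ vanishes at $\binom{q+k}k$ generic points of $\R^k$. Assume
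\[
N\geq N_0(D)=2\Big(t'+1+\tbinom{q+k}k\Big).
\]
Fixing the other rows generically, we find a low-degree port $n\notin\cJ\cup\{a\}$ such that $p\neq0$ at $\m x=\m x_n$, and we add $n$ to $\cJ$.

We end with $|\cJ|=t'$ and a matrix $\widehat{\m X}$ with $p(\widehat{\m X})\neq0$ whose rows in $\cJ$ coincide. We choose it generically, so that it has rank $k$ and $\widehat{\m x}_a,\widehat{\m x}_b$ are independent. Then $\cB\widehat{\m X}=\cB_{\Gamma'}\widehat{\m X}$ has dimension $C_k-1$, and adding the edge $ab$ enlarges this space. Hence there is a new matrix $\m Z$, with rows $\m z_n$, that is orthogonal to $\cB\widehat{\m X}$ and satisfies
\begin{equation}\label{eq:ab}
\m z_a\widehat{\m x}_b^T+\m z_b\widehat{\m x}_a^T\neq0.
\end{equation}
Replacing $(\widehat{\m X},\m Z)$ by $(\widehat{\m X}\m F,\m Z\m F^{-T})$, we arrange $\widehat{\m x}_n=\m e_1^T$ for $n\in\cJ$ and $\widehat{\m x}_a=\m e_2^T$. As $\cB$ contains the diagonal matrices, $\m z_n\m e_1=0$ for $n\in\cJ$.

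Let $d$ be the diameter of $\{\m z_n:n\in\cJ\}$. We select ports $n_1,\ldots,n_t\in\cJ$, a further port $s$, and an index $i$, as follows.
\begin{itemize}
\item If $d>0$, set $i=1$. Choose $n_1,\ldots,n_t$ with $\|\m z_{n_l}-\m z_{n_1}\|\leq d/(8K)$, and $s\in\cJ$ with $\mu=\|\m z_s-\m z_{n_1}\|\geq d/2$. An orthogonal change of the last $k-1$ coordinates gives $\m z_s-\m z_{n_1}=\mu\m e_2^T$. The normalization of $\widehat{\m x}_a$ is not needed in this case.
\item If $d=0$, set $i=2$ and $s=a$, and choose any $t$ ports of $\cJ$.
\end{itemize}
In both cases $\widehat{\m x}_s=\m e_i^T$.

\textit{Step 3: The circle.}
For small $\eps>0$, let $\m E=\diag(1/\eps,1,\ldots,1)$ and assign the motions
\[
\m x_s=\m e_i^T\m G,\quad\m x_{n_l}=\sqrt{\lambda_l}\,\m m_l,\quad\m x_n=\eps\widehat{\m x}_n\m E^{-1}\m G,
\]
where $n$ ranges over the remaining ports. Their total moment is $O(\eps^2)$. By \eqref{eq:bal}, we can choose $\lambda=\lambda^{(i)}+O(\eps^2)$ so that all the moments sum to zero.

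Apply \eqref{eq:inv} to $(\m X(\phi),\m X'(\phi))$ with $\m F=\m G^{-1}\m E$ and the following entries of $\De$.
\begin{itemize}
\item For each $n_l$, and for $s$ if $i=1$, use $\eps/v$, where $v=\m x\m c>0$. The two rows become $(1,\eps\boldsymbol\xi/v)$ and $(vw/\eps,v\boldsymbol\eta)$. Subtracting $vw/\eps$ times the first from the second gives \eqref{eq:force}.
\item For $s$ if $i=2$, use $1$. The rows become $\m e_2^T$ and $\eps\m e_2^T\Om\m E=\Omega_{21}\m e_1^T+O(\eps)$.
\item For the remaining ports, use $1/\eps$. The rows become $\widehat{\m x}_n$ and $\eps^3\widehat{\m x}_n\m E^{-1}\Om\m E=O(\eps^2)$.
\end{itemize}
As $\eps\to0$, the transformed pair converges uniformly in $\phi$ to a pair $(\widehat{\m X},\widehat{\m Y}(\phi))$. If $i=1$, then \eqref{eq:bal} gives
\begin{align*}
\tr(\widehat{\m Y}\m Z^T)&=\mu\Omega_{12}+\sum_l\lambda_l^{(1)}\m f(\m W_l)(\m z_{n_l}-\m z_{n_1})^T\\
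&\geq d/4-d/8>0.
\end{align*}
If $i=2$, then \eqref{eq:bal} and \eqref{eq:ab} give
\[
\tr(\widehat{\m Y}\m Z^T)=\Omega_{21}(\m z_a\m e_1+\m z_b\m e_2)\neq0.
\]
In both cases $\widehat{\m Y}(\phi)\notin\cB\widehat{\m X}$ for all $\phi$, so the limit is a compact curve of obstructed pairs. By openness and invariance, for small $\eps$ the pair $(\m X(\phi),\m X'(\phi))$ is obstructed and $\rank\m X(\phi)=k$ for all $\phi$, as required.

\subsection{Proof of Theorem~\ref{th:ae}}

Let $V(h)$ be the capacity with the fully-connected RIS. It is the maximum of a smooth function over a compact set of pairs $(\Th,\m R)$. It is therefore locally Lipschitz and, by Rademacher's theorem, differentiable almost everywhere. Call $h$ \textit{regular} if $V$ is differentiable at $h$ and $[\m H_{IT},\m H_{RI}^T]$ has full column rank. Almost every channel is regular.

Let $h$ be regular, let $(\Th,\m R)$ be optimal, and put $\m K=\m R\m H^H(\m I+\m H\m R\m H^H)^{-1}$. The rate at this fixed pair, as a function of the channel, is at most $V$ and equals $V$ at $h$. The two differentials at $h$ therefore agree:
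\begin{multline*}
dV=2\Re\tr\big(\m K\,d\m H_{RT}+\Th\m H_{IT}\m K\,d\m H_{RI}\\
+\m K\m H_{RI}\Th\,d\m H_{IT}\big).
\end{multline*}
Hence $\m K$, $\Th\m H_{IT}\m K$, and $\Th\m H_{RI}^T\m K^T$ are the same for all optimal pairs. At an optimum $\m H\neq\m0$, and water-filling puts no power in its kernel. So $r=\rank\m R=\rank\m K$ is common to all optimal pairs.

If $\Gamma$ is rigid in $\R^{2r}$, Lemmas~\ref{le:frame}(a) and~\ref{le:dim} give a matrix in $\cS_\Gamma$ that agrees with $\Th$ on the column space of $\m H_{IT}\m R$. It achieves the same rate, so \eqref{eq:opt} holds.

Suppose that $\Gamma$ is not rigid in $\R^{2r}$. All optimal $\Th$ agree on the column space of $[\m H_{IT}\m K,\m H_{RI}^T\m K^T]$, which has dimension $2r$. By Lemma~\ref{le:frame}(b), they fix a common frame $\m Q\in\cQ_{2r}$. Thus \eqref{eq:opt} can hold at $\m T\cdot h$ only if $\m T\m Q\in\cQ_{2r}(\cS_\Gamma)$, which has Haar probability zero by Lemma~\ref{le:dim}. The regular channels at which \eqref{eq:opt} holds although $\Gamma$ is not rigid in $\R^{2r}$ form a Borel set, and the averaging principle shows that it is null.

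\subsection{Proof of Theorem~\ref{th:gap}}

(a) By the law of large numbers, the Gram matrix of $[\m H_{IT},\m H_{RI}^T]/\sqrt N$ tends to $\m I$. In particular, $\|\m H\|\leq(1+o(1))N$. Moreover, the first $r$ columns of $\m H_{IT}/\sqrt N$ and of $\m H_{RI}^H/\sqrt N$ are within $o(1)$ of matrices $\m U$ and $\m V$ such that $[\m U,\ov{\m V}]$ has orthonormal columns. By Lemma~\ref{le:dim}, some $\Th\in\cS_\Gamma$ fixes the frame $[\m U+\ov{\m V},\,j(\m U-\ov{\m V})]/\sqrt2$, which gives $\Th\m U=\m V$. The leading $r\times r$ block of $\m H/N$ then tends to $\m I$.

(b) Let $n=4rN$ and $m=n-\gamma N$. The set
\[
\cM=\{(\m U,\Th(\m B)\m U):\m U\in\CC^{N\times r},\ \m B\in\cB_\Gamma\}\subset\R^n
\]
has dimension at most $m$. We first show that a pair $\m g=(\m U,\m V)$ with independent $\mathcal{CN}(0,1)$ entries satisfies, for $0<\eps\leq1$,
\begin{equation}\label{eq:tube}
\Pr\{\|\m g\|\leq\sqrt n,\ \operatorname{dist}(\m g,\cM)<\eps\sqrt n\}\leq A^n\eps^{\gamma N},
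\end{equation}
where $A=72e^{17\pi}$ and distances are Euclidean in $\R^n$. The argument is Vitushkin's grid count \cite{yc}, with the dependence on $n$ made explicit.

Tile $\R^n$ by cubes of side $\eps$. A \textit{flat} is an affine space obtained by fixing some number $i$ of coordinates at grid values. After a generic shift of the grid, all flats with $i>m$ miss $\cM$. The intersection of $\cM$ with a flat is the projection of an algebraic set in at most $2n$ variables, defined by linear equations and the quadratic equations $\m U-\m V=j\m B(\m U+\m V)$. An algebraic set in $\R^q$ defined by equations of degree at most two has at most $2\cdot3^{q-1}$ connected components \cite{mil}. Each such intersection thus has at most $9^n$ components.

For each cube that meets $\cM$ inside the ball of radius $2\sqrt n$, choose a face of least dimension that meets $\cM$, possibly the cube itself. Its relative boundary misses $\cM$, so its relative interior contains a whole component of the intersection of $\cM$ with its flat. Each face belongs to at most $2^n$ cubes. Comparison with $\int e^{-\pi\|\m x\|^2}d\m x=1$ shows that a ball of radius $R$ has volume at most $e^{\pi R^2}$ in every dimension. The fixed coordinates of our flats form grid points of norm at most $3\sqrt n$, so there are at most $2^ne^{16\pi n}\eps^{-m}$ such flats. The number of cubes is therefore at most $(36e^{16\pi})^n\eps^{-m}$.

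In the event \eqref{eq:tube}, $\m g$ lies within $2\eps\sqrt n$ of the center of one of these cubes. Such a ball has volume at most $(2\eps e^\pi)^n$, and the density of $\m g$ is at most one. This proves \eqref{eq:tube}.

Choose $\eps$ with $A^{4r}\eps^\gamma\leq e^{-1}$, and let $c=(2\eps/5)^2$. By Bernstein's inequality for the entries of the Gram matrices, $\|\m H_{IT}\|^2$ and $\|\m H_{RI}\|^2$ are at most $(1+c)N$, except with exponentially small probability. Assume these bounds, and suppose that $\sigma_r(\m H)>(1-c)N$ for some $\Th\in\cS_\Gamma$. By continuity we may take $\Th=\Th(\m B)$ with $\m B\in\cB_\Gamma$. Let $\m F_T$ and $\m F_R$ contain the $r$ dominant right and left singular vectors of $\m H$. Then
\begin{multline*}
\|\Th\m H_{IT}\m F_T-\m H_{RI}^H\m F_R\|_F^2\\
\leq2r(1+c)N-2r(1-c)N=4rcN.
\end{multline*}
Replace $\m F_T$ and $\m F_R$ by members of fixed $\sqrt c$-nets, in Frobenius norm, of the matrices with $r$ orthonormal columns. The sizes of these nets do not depend on $N$. The resulting pair $\m g=(\m H_{IT}\m F_T,\m H_{RI}^H\m F_R)$ satisfies $\|\m g\|\leq\sqrt n$ and
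\[
\operatorname{dist}(\m g,\cM)\leq2\sqrt{rcN}+2\sqrt{2cN}<5\sqrt{rcN}=\eps\sqrt n.
\]
For fixed members of the nets, $\m g$ has independent $\mathcal{CN}(0,1)$ entries, so this event has probability at most $e^{-N}$ by \eqref{eq:tube}. A union bound, followed by a decrease of $c$ if necessary, completes the proof.

\begin{thebibliography}{99}

\bibitem{she} S.~Shen, B.~Clerckx, and R.~Murch, ``Modeling and architecture design of reconfigurable intelligent surfaces using scattering parameter network analysis,'' \emph{IEEE Trans. Wireless Commun.}, vol.~21, no.~2, 2022.

\bibitem{tree} M.~Nerini, S.~Shen, H.~Li, and B.~Clerckx, ``Beyond diagonal reconfigurable intelligent surfaces utilizing graph theory: Modeling, architecture design, and optimization,'' arXiv:2305.05013, 2023.

\bibitem{stem} X.~Zhou, T.~Fang, and Y.~Mao, ``A novel Q-stem connected architecture for beyond-diagonal reconfigurable intelligent surfaces,'' arXiv:2411.18480, 2024.

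\bibitem{wu} Z.~Wu and B.~Clerckx, ``Beyond-diagonal RIS in multiuser MIMO: Graph theoretic modeling and optimal architectures with low complexity,'' arXiv:2502.16509, 2025.

\bibitem{phys} Z.~Wu, M.~Nerini, and B.~Clerckx, ``Beyond-diagonal RIS architecture design and optimization under physics-consistent models,'' arXiv:2510.12366, 2025.

\bibitem{planar} M.~Nerini, Z.~Wu, S.~Shen, and B.~Clerckx, ``Low-complexity planar beyond-diagonal RIS architecture design using graph theory,'' arXiv:2601.03831, 2026.

\bibitem{zhou} X.~Zhou, T.~Fang, Y.~Mao, and B.~Clerckx, ``Generalized beyond-diagonal RIS architectures: Theory and design via structure-oriented symmetric unitary projection,'' arXiv:2509.17804, 2025.

\bibitem{san} I.~Santamaria, M.~Soleymani, E.~Jorswieck, and J.~Guti\'errez, ``SNR maximization in beyond diagonal RIS-assisted single and multiple antenna links,'' arXiv:2307.10707, 2023.

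\bibitem{rin} N.~Rin, I.~Shames, I.~Petersen, and E.~Ratnam, ``Data requirements for electric grid topology and admittance estimation,'' arXiv:2605.00404, 2026.

\bibitem{bcr} J.~Bochnak, M.~Coste, and M.-F.~Roy, \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{ar} L.~Asimow and B.~Roth, ``The rigidity of graphs,'' \emph{Trans. Amer. Math. Soc.}, vol.~245, pp.~279--289, 1978.

\bibitem{whi} W.~Whiteley, ``Cones, infinity and 1-story buildings,'' \emph{Structural Topology}, vol.~8, pp.~53--70, 1983.

\bibitem{lam} G.~Laman, ``On graphs and rigidity of plane skeletal structures,'' \emph{J. Eng. Math.}, vol.~4, pp.~331--340, 1970.

\bibitem{glu} H.~Gluck, ``Almost all simply connected closed surfaces are rigid,'' in \emph{Geometric Topology}, Lecture Notes in Math., vol.~438. Springer, 1975, pp.~225--239.

\bibitem{hj} R.~A.~Horn and C.~R.~Johnson, \emph{Topics in Matrix Analysis}. Cambridge Univ. Press, 1991.

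\bibitem{yc} Y.~Yomdin and G.~Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Math., vol.~1834. Springer, 2004.

\bibitem{mil} J.~Milnor, ``On the Betti numbers of real varieties,'' \emph{Proc. Amer. Math. Soc.}, vol.~15, pp.~275--280, 1964.

\end{thebibliography}

\end{document}
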